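\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title{Degree bounds for the null cone of matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least degree in which the invariants of two or more $n\times n$ matrices, $n\ge2$, under simultaneous conjugation define the null cone.
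We show that, in every characteristic, this degree lies between $2n-2$ and $3n/\sqrt2-2$.
It is equal to $2n-2$ for $n\le24$, and it is equal to $2n-2$ for all $n$ if Paz's conjecture on lengths of matrix algebras is true.
In characteristic zero these are bounds on the length of the words whose traces detect nilpotency.
\end{abstract}

\maketitle

\section{Introduction}
The invariants of matrix tuples under simultaneous conjugation were described in \cite{procesi,razmyslov} in characteristic zero and in \cite{donkin} in general.
Let $\kk$ be an algebraically closed field and let
$$R(n,m)=\kk[\Mat_n(\kk)^m]^{\GL_n(\kk)}.$$
This algebra is generated by the coefficients of characteristic polynomials of words in the matrices.
In characteristic zero it is generated by traces of words of length at most $n^2$ \cite{razmyslov}, and words of length at least $n(n+1)/2$ are needed in general \cite{kuzmin,procesi}.
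\medskip

Invariants of much smaller degree suffice to define the \emph{null cone}, the common zero set of all homogeneous invariants of positive degree.
Let $\sigma(n,m)$ be the least $d$ such that the homogeneous invariants of degrees $1,\dots,d$ define it as a set.
By a theorem of Hilbert, this is also the least $d$ such that $R(n,m)$ is finite over the subalgebra generated in degrees at most $d$.
It is the number on which the general degree bound of \cite{derksen} depends.
In characteristic zero it has an elementary meaning: $\sigma(n,m)$ is the least $d$ such that any $m$ matrices of size $n$ satisfying
$$\tr(A_{i_1}\cdots A_{i_j})=0,\qquad 1\le j\le d,$$
generate a nilpotent algebra.
\medskip

For a single matrix we have $\sigma(n,1)=n$.
For pairs of complex matrices of sizes $3$ and $4$, systems of parameters of maximal degrees $4$ and $6$ were found in \cite{teranishi}.
For arbitrary $n$, the separating invariants of \cite{derksen-makam} give $\sigma(n,m)=O(n\log n)$ in characteristic zero.
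That estimate rests on a bound from \cite{shitov} for the length of the words needed to span a matrix algebra.
\medskip

Paz \cite{paz} conjectured that words of length at most $2n-2$ in any generating set span $\Mat_n(\kk)$.
Vorotnikov, Glebskii, Shipova and Afanasev \cite{vgsa} recently proved the bound $3n/\sqrt2-2$ for all $n$, as well as the conjecture for $n\le33$.
Their theorem concerns irreducible tuples, and Paz's bound only implies directly that such a tuple has a nonzero trace in some positive degree at most $2n-1$.
\medskip

In this paper we exhibit a pair of matrices whose first nonzero invariant has degree $2n-2$, and we show that the same number is the natural upper bound.
For reducible tuples we eliminate the simple factors one at a time.
For irreducible tuples we exclude the value $2n-1$ by passing to pairs of very large size, a method introduced in \cite[\S8]{vgsa}.
We obtain the following result (see Proposition \ref{prop:lower} and Corollary \ref{cor:main}).

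\begin{theorem}\label{th:intro}
Let $n,m\ge2$. In every characteristic,
$$2n-2\le\sigma(n,m)\le\frac3{\sqrt2}\,n-2.$$
We have $\sigma(n,m)=2n-2$ for $n\le24$ and $\sigma(n,m)\le2n-1$ for $n\le33$.
If Paz's conjecture holds over $\kk$ for all sizes, then $\sigma(n,m)=2n-2$ for all $n,m\ge2$.
\end{theorem}

For $n\ge25$ we do not determine $\sigma(n,m)$ unconditionally.
In that range the two bounds differ by less than $0.122\,n$.

\section{Orders and lengths}

\subsection{Words and modules}
Let $P=\kk\langle x_1,\dots,x_m\rangle$ be the free algebra.
We denote by $P_{\le d}$ the span of the words of length at most $d$ and by $P^+$ the span of the non-empty words.
The length of a word $w$ is denoted by $|w|$.

A tuple $A=(A_1,\dots,A_m)\in\Mat_n(\kk)^m$ is the same as a structure of a $P$-module on $M=\kk^n$.
We call $A$ \emph{irreducible} if $M$ is simple.
By Burnside's theorem, this means that $A$ generates $\Mat_n(\kk)$ as a unital algebra.
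The one-dimensional module on which all $x_i$ act by zero will be called \emph{trivial}.

\subsection{The order of a tuple}
We define the \emph{order} $\ord(A)$ to be the least $d\ge1$ such that some homogeneous element of $R(n,m)$ of degree $d$ is nonzero at $A$.
We put $\ord(A)=\infty$ if $A$ belongs to the null cone.
Then
\begin{equation}\label{eq:sigma}
\sigma(n,m)=\max\{\ord(A):\ord(A)<\infty\}.
\end{equation}
If all composition factors of $M$ are trivial, then the matrices $A_i$ are strictly triangular in some basis.
In this case the closure of the orbit of $A$ contains $0$, hence $\ord(A)=\infty$.

For a square matrix $Z$, we write
$$\det(1-tZ)=\sum_{j\ge0}(-1)^js_j(Z)t^j.$$
If $h\in P$ is homogeneous of degree $d$, then $A\mapsto s_j(h(A))$ is a homogeneous invariant of degree $jd$.

\subsection{The length of a tuple}
Let
$$L_d(A)=\{h(A):h\in P_{\le d}\}.$$
If $A$ is irreducible, its \emph{length} $\ell(A)=\ell(M)$ is the least $d$ with $L_d(A)=\Mat_n(\kk)$.
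Let $\ell_n$ be the maximal length of an irreducible tuple of size $n$, with any number of entries.
Paz's conjecture asserts that $\ell_n\le2n-2$.

\begin{theorem}[{\cite[Theorem 1.1]{vgsa}}]\label{th:vgsa}
Over any field, $\ell_n\le\frac3{\sqrt2}n-2$ for all $n\ge1$, and $\ell_n\le2n-2$ for $n\le33$.
\end{theorem}

\section{A pair of large order}
Let $n\ge2$ and let $e_0,\dots,e_{n-1}$ be the standard basis of $\kk^n$.
We consider the shift $J$ and the matrix unit $E$ given by
$$Je_i=e_{i+1},\quad Ee_i=0\quad(i<n-1),\qquad Je_{n-1}=0,\quad Ee_{n-1}=e_0.$$
Their commutator $K=EJ-JE$ satisfies
\begin{equation}\label{eq:K}
Ke_{n-2}=e_0,\qquad Ke_{n-1}=-e_1,\qquad Ke_i=0\quad(i<n-2).
\end{equation}

\begin{proposition}\label{prop:lower}
We have $\ord(J,K)=2n-2$.
Consequently $\sigma(n,m)\ge2n-2$ for all $m\ge2$.
\end{proposition}
\begin{proof}
By \eqref{eq:K} we have $J^{n-2}K=\diag(0,\dots,0,1,-1)$.
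Therefore $s_2(J^{n-2}K)=-1$, which gives $\ord(J,K)\le2n-2$.

Conversely, let $f\in R(n,2)$ be bihomogeneous of bidegree $(a,b)\ne(0,0)$, with $f(J,K)\ne0$.
Conjugation by $\diag(1,t,\dots,t^{n-1})$ sends $(J,K)$ to $(tJ,t^{2-n}K)$.
Hence $a=(n-2)b$, so that $b\ge1$ and the total degree of $f$ is $(n-1)b$.
It remains to exclude $b=1$.

If $b=1$, then $f(X,Y)=\tr(g(X)Y)$ for a unique polynomial map $g:\Mat_n(\kk)\to\Mat_n(\kk)$.
This map commutes with conjugation, as $f$ is invariant.
The matrix $1+J$ is invertible and commutes with $J$, so it commutes with $g(J)$.
We obtain
$$f(J,K)=\tr\bigl((Jg(J)-g(J)J)E\bigr)=0,$$
contrary to the choice of $f$.

Finally, invariants of $m$-tuples restrict to invariants of pairs, and invariants of pairs are invariants of $m$-tuples.
So $(J,K,0,\dots,0)$ also has order $2n-2$.
\end{proof}

\begin{example}
For $n=3$ we have
$$uJ+vK=\begin{pmatrix}0&v&0\\u&0&-v\\0&u&0\end{pmatrix}.$$
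This is the classical irreducible space of nilpotent matrices (see \cite{mor} for such spaces).
\end{example}

\section{Reduction to irreducible tuples}

\subsection{Linear combinations of characters}
Let $S_1,\dots,S_r$, where $r\ge1$, be pairwise non-isomorphic, non-trivial, finite-dimensional simple $P$-modules.
By the density theorem, the homomorphism
$$\pi:P\to B=\prod_{i=1}^r\End(S_i)$$
is surjective.
For $h\in P$, we define $\supp h$ to be the set of indices $i$ such that $h$ acts by a nonzero operator on $S_i$.

\begin{lemma}\label{lm:support}
Assume that $\supp h$ has at least two elements and let $i\in\supp h$.
Then there exists $g\in P_{\le\ell(S_i)+1}$ such that
$$\varnothing\ne\supp(hg)\subseteq\supp h\setminus\{i\}.$$
\end{lemma}
\begin{proof}
Put $\ell=\ell(S_i)$ and $H_d=\pi(hP_{\le d})$.
We need to show that the projection $H_{\ell+1}\to\End(S_i)$ has a nonzero kernel.

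The spaces $H_\ell\subseteq H_{\ell+1}$ have the same image in $\End(S_i)$.
If the projection were injective, we would have $H_\ell=H_{\ell+1}$.
This space would then be stable under right multiplication by all $\pi(x_a)$, hence equal to $\pi(h)B$.
But for $j\in\supp h\setminus\{i\}$, the right ideal $\pi(h)B$ contains the $j$-th component of $\pi(h)$.
This is a nonzero element of the kernel.
\end{proof}

\begin{lemma}\label{lm:characters}
Let $\tau=\sum_{i=1}^r\mu_i\tr_{S_i}$, where $\mu_i\in\kk^\times$.
Then $\tau(w)\ne0$ for some non-empty word $w$ with
$$|w|\le\sum_{i=1}^r(\ell(S_i)+1).$$
\end{lemma}
\begin{proof}
As the modules are non-trivial, some letter $x_a$ has non-empty support.
Starting from this letter and applying Lemma \ref{lm:support} repeatedly, we obtain an index $j$ and an element $h\in P^+$ such that
$$\supp h=\{j\},\qquad \deg h\le1+\sum_{i\ne j}(\ell(S_i)+1).$$
The trace form on $\End(S_j)$ is non-degenerate.
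Hence there is a word $u$ with $|u|\le\ell(S_j)$ such that
$$\tau(hu)=\mu_j\tr_{S_j}(hu)\ne0.$$
The element $hu$ is a linear combination of non-empty words satisfying the required bound.
\end{proof}

\subsection{Multiplicities}
In positive characteristic the character of $M$ does not see the composition factors whose multiplicities are divisible by the characteristic.
For this reason we replace the trace by a higher coefficient of the characteristic polynomial.

\begin{proposition}\label{prop:reduction}
Let $A\in\Mat_n(\kk)^m$ be such that the module $M$ has a non-trivial composition factor.
Then there exist integers $q,r\ge1$ and pairwise non-isomorphic composition factors $S_1,\dots,S_r$ of $M$ such that
$$q\sum_{i=1}^r\dim S_i\le n,\qquad \ord(A)\le q\sum_{i=1}^r(\ell(S_i)+1).$$
In particular, if $A$ is irreducible and $n\ge2$, then
\begin{equation}\label{eq:ord-length}
\ord(A)\le\ell(A)+1.
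\end{equation}
\end{proposition}
\begin{proof}
Let $S_1,\dots,S_s$ be the distinct non-trivial composition factors of $M$, with multiplicities $a_1,\dots,a_s$.
In characteristic zero we put $q=1$.
In characteristic $p$ we let $q$ be the largest power of $p$ that divides all $a_i$.
Let $\mu_i\in\kk$ be the image of the integer $a_i/q$.
We number the factors in such a way that $\mu_i\ne0$ exactly for $i\le r$.
Then $r\ge1$ and the first inequality holds.

Let $\tau=\sum_{i\le r}\mu_i\tr_{S_i}$.
A non-empty word $w$ acts by zero on the trivial module, so
$$\det(1-tw(A))=\Bigl(\prod_{i=1}^s{\det}_{S_i}(1-tw)^{a_i/q}\Bigr)^q=\bigl(1-\tau(w)t+O(t^2)\bigr)^q.$$
As $q$ is $1$ or a power of the characteristic, this implies $s_q(w(A))=\tau(w)^q$.
The left hand side is the value of an invariant of degree $q|w|$.
The second inequality now follows from Lemma \ref{lm:characters}.
For irreducible $A$ we necessarily have $q=r=1$ and $S_1=M$.
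\end{proof}

\section{Irreducible spaces of nilpotent matrices}
In this section $A\in\Mat_n(\kk)^m$ is an irreducible tuple, with $n\ge2$, such that the space
$$V=\kk A_1+\dots+\kk A_m$$
consists of nilpotent matrices.
We define the \emph{index} of $A$ to be the least $D$ such that $Z^D=0$ for all $Z\in V$.
Note that $2\le D\le n$.

\subsection{Large index}
Matrices of rank one have been used in the length problem since \cite{pappacena}.
For traces they give the following estimate.

\begin{lemma}\label{lm:large}
If $2D>n$, then $\ord(A)\le n+D-2\le2n-2$.
\end{lemma}
\begin{proof}
Choose $Z=\sum_ic_iA_i$ with $Z^{D-1}\ne0$.
This matrix has exactly one Jordan block of size $D$.
Therefore $Z^{D-1}=v\varphi$ for a nonzero column $v$ and a nonzero row $\varphi$.
The spaces $L_d(A)v$ increase strictly until they become a submodule of $M$, hence $L_{n-1}(A)v=M$.
So there is a word $w$ with $|w|\le n-1$ such that
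$$\tr(Z^{D-1}w(A))=\varphi\,w(A)v\ne0.$$
This is the value at $A$ of a homogeneous invariant of positive degree $D-1+|w|$.
\end{proof}

\subsection{Companion pairs}
If the index is small, we can encode $A$ in a large pair whose length is longer in proportion to its size.
This idea, and an estimate of the form \eqref{eq:amplified} in terms of the degrees of minimal polynomials, are due to \cite[\S8]{vgsa}.
We include a complete proof of the version that we need.

Fix an integer $\lambda>m$ and define
$$a(z)=\sum_{i=1}^mA_iz^{i-1},\qquad M_\lambda=M[z]\big/(z^\lambda-a(z))M[z]=\bigoplus_{j=0}^{\lambda-1}z^jM.$$
Let $\iota_j:M\to M_\lambda$ and $\rho_j:M_\lambda\to M$ be the inclusion of the $j$-th summand and the projection onto it.
We define the \emph{companion pair} $(X,Y)$ of endomorphisms of $M_\lambda$ by letting $X$ be multiplication by $z$ and $Y=\iota_0\rho_{\lambda-1}$.
With the conventions $\rho_{-1}=0$ and $A_i=0$ for $i>m$, we have
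\begin{equation}\label{eq:companion}
X^j\iota_0=\iota_j,\qquad \rho_jX=\rho_{j-1}+A_{j+1}\rho_{\lambda-1},\qquad 0\le j<\lambda.
\end{equation}

\begin{lemma}\label{lm:irreducible}
The pair $(X,Y)$ is irreducible.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the unital algebra generated by $X$ and $Y$.
It contains the idempotent $\varepsilon=X^{\lambda-1}Y=\iota_{\lambda-1}\rho_{\lambda-1}$.
If $\iota_0\rho_j\in\mathcal A$, then by \eqref{eq:companion} the elements
$$\iota_0\rho_jX\varepsilon=\iota_0A_{j+1}\rho_{\lambda-1},\qquad \iota_0\rho_jX(1-\varepsilon)=\iota_0\rho_{j-1}$$
belong to $\mathcal A$.
By descending induction on $j$, starting from $Y$, the algebra $\mathcal A$ contains all $\iota_0\rho_j$ and all $\iota_0A_i\rho_{\lambda-1}$.
It therefore contains the block matrix units $\iota_k\rho_j=X^k\iota_0\rho_j$ and the elements $\iota_0A_i\rho_0$.
These generate $\End(M_\lambda)$, as $A$ generates $\End(M)$.
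\end{proof}

We will estimate the length of $(X,Y)$ using the blocks
$$C_k=\rho_{\lambda-1}X^k\iota_0\in\End(M),\qquad k\ge0.$$

\begin{lemma}\label{lm:blocks}
If $C_k\ne0$, then $C_k\in L_r(A)$ for some integer $r$ with
$$0\le r\le D-1,\qquad(\lambda-m)(r+1)\le k+1.$$
\end{lemma}
\begin{proof}
All values of $a(z)$ lie in $V$ and the field is infinite, so $a(z)^D=0$.
In the ring $\End(M)[z,z^{-1}]$ we obtain
\begin{equation}\label{eq:resolvent}
(z^\lambda-a(z))^{-1}=\sum_{r=0}^{D-1}a(z)^rz^{-\lambda(r+1)}=z^{-\lambda}+O(z^{-\lambda-1}).
\end{equation}
Given $v\in M$, we divide with remainder
$$z^kv=(z^\lambda-a(z))u(z)+b(z),\qquad \deg b<\lambda.$$
Then $C_kv$ is the coefficient of $z^{\lambda-1}$ in $b(z)$.
Multiplying by \eqref{eq:resolvent} and comparing the coefficients of $z^{-1}$, we see that $C_k$ is the coefficient of $z^{-k-1}$ in \eqref{eq:resolvent}.

The polynomial $a(z)^r$ has degree at most $r(m-1)$ and its coefficients lie in $L_r(A)$.
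It contributes to $C_k$ only if
$$k+1\ge\lambda(r+1)-r(m-1)\ge(\lambda-m)(r+1).$$
We take the largest $r$ that contributes.
\end{proof}

\begin{proposition}\label{prop:amplified}
Let $\ell=\ell(A)$, and let $c$ be a real number such that $\ell_d\le cd$ for all $d\ge1$.
Then
\begin{equation}\label{eq:amplified}
\ell+\Bigl\lceil\frac{\ell}{D-1}\Bigr\rceil\le cn.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lm:irreducible}, the words in $X,Y$ of length at most $c\lambda n$ span $\End(M_\lambda)$.
As $L_{\ell-1}(A)\ne\End(M)$, one of these words
$$W=X^{k_1}YX^{k_2}Y\cdots YX^{k_s},\qquad s\ge1,\quad k_j\ge0,$$
satisfies
$$\rho_{\lambda-1}W\iota_0=C_{k_1}\cdots C_{k_s}\notin L_{\ell-1}(A).$$
All factors $C_{k_j}$ are nonzero.
Let $r_j$ be the integers given for them by Lemma \ref{lm:blocks}.
Then $\sum_jr_j\ge\ell$.
As $r_j\le D-1$, we also have $s\ge\lceil\ell/(D-1)\rceil$.
Therefore
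$$c\lambda n+1\ge|W|+1=\sum_{j=1}^s(k_j+1)\ge(\lambda-m)\Bigl(\ell+\Bigl\lceil\frac{\ell}{D-1}\Bigr\rceil\Bigr).$$
We divide by $\lambda$ and let $\lambda$ tend to infinity.
\end{proof}

\section{Equations of the null cone}

\subsection{The upper bound}

\begin{theorem}\label{th:upper}
Let $n\ge2$ and let $b,c\ge2$ be real numbers such that
$$\ell_d\le bd-2\quad(1\le d\le n),\qquad \ell_d\le cd\quad(d\ge1).$$
Let $A\in\Mat_n(\kk)^m$ be a tuple outside of the null cone.
\begin{enumerate}
\item If $A$ is reducible, then $\ord(A)\le bn-2$.
\item If $A$ is irreducible, then $\ord(A)\le\max\{2n-2,\,cn-4\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $q$ and $S_1,\dots,S_r$ be as in Proposition \ref{prop:reduction}, and put $n'=\sum_i\dim S_i$.
Then
$$qn'\le n,\qquad \ord(A)\le q(bn'-r).$$
If $qr\ge2$, this gives $\ord(A)\le bn-2$.
If $q=r=1$, then $n'\le n-1$ because $M$ is not simple.
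In this case $\ord(A)\le b(n-1)-1\le bn-2$.

(2) We may assume that $\ord(A)\ge2n-1$.
For any scalars $c_i$ and any $1\le j\le n$, the invariant $s_j(\sum_ic_ix_i)$ has degree $j<2n-1$, so it vanishes at $A$.
Hence every linear combination of the matrices $A_i$ is nilpotent.
Let $D$ be the index of $A$.
By Lemma \ref{lm:large} we have $2D\le n$.
By \eqref{eq:ord-length} the length $\ell=\ell(A)$ satisfies
$$\ell\ge2n-2\ge4D-2>4(D-1).$$
Proposition \ref{prop:amplified} now gives $\ell+5\le cn$.
Applying \eqref{eq:ord-length} once more, we obtain $\ord(A)\le cn-4$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n,m\ge2$.
\begin{enumerate}
\item We have $\sigma(n,m)\le\frac3{\sqrt2}n-2$.
\item We have $\sigma(n,m)=2n-2$ for $n\le24$ and $\sigma(n,m)\le2n-1$ for $n\le33$.
\item If $\ell_d\le2d-2$ for all $d\ge1$, then $\sigma(n,m)=2n-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}.
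For the upper bounds we combine \eqref{eq:sigma} with Theorems \ref{th:vgsa} and \ref{th:upper}.
In (1) we take $b=c=3/\sqrt2$, and in (3) we take $b=c=2$.

In (2) we take $b=2$ and $c=3/\sqrt2$.
For $n\le33$, the reducible tuples outside of the null cone then have order at most $2n-2$, and the irreducible ones have order at most $2n-1$ by \eqref{eq:ord-length}.
For $n\le24$ we have
$$(c-2)n\le36\sqrt2-48<3,$$
as $2\cdot36^2=2592<2601=51^2$.
Therefore $cn-4<2n-1$.
The order is an integer, so irreducible tuples also have order at most $2n-2$.
\end{proof}

\subsection{Trace criteria}
We conclude with a reformulation in terms of traces, which is an effective form of the theorems of Levitzki and Kolchin.

\begin{corollary}
Assume that $\kk$ has characteristic zero and $n,m\ge2$.
Let $d=2n-2$ if $n\le24$, and $d=\lfloor3n/\sqrt2\rfloor-2$ otherwise.
Let $A\in\Mat_n(\kk)^m$.
\begin{enumerate}
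\item If $\tr w(A)=0$ for all words with $1\le|w|\le d$, then the matrices $A_i$ are strictly triangular in some basis.
\item If $\tr w(A)=n$ for all words with $|w|\le d$, then the matrices $A_i$ are unitriangular in some basis.
\end{enumerate}
For every $n\ge2$, both statements are false with $2n-3$ in place of $d$.
\end{corollary}
\begin{proof}
Traces of words generate $R(n,m)$ \cite{procesi,razmyslov}.
So the hypothesis of (1) implies $\ord(A)>d\ge\sigma(n,m)$, and $A$ belongs to the null cone.
By Proposition \ref{prop:reduction}, all composition factors of $M$ are trivial.

The substitution $x_i\mapsto x_i+1$ is a bijection of $P_{\le d}$ onto itself.
Therefore $A$ satisfies the hypothesis of (2) if and only if $(A_i-1)_i$ satisfies the hypothesis of (1).
The last assertion follows from Proposition \ref{prop:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{derksen}
H.~Derksen, \emph{Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. \textbf{129} (2001), 955--963.

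\bibitem{derksen-makam}
H.~Derksen and V.~Makam, \emph{Algorithms for orbit closure separation for invariants and semi-invariants of matrices}, Algebra Number Theory \textbf{14} (2020), 2791--2813.

\bibitem{donkin}
S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. \textbf{110} (1992), 389--401.

\bibitem{kuzmin}
E.~N.~Kuzmin, \emph{On the Nagata--Higman theorem}, Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, pp.~101--107.

\bibitem{mor}
B.~Mathes, M.~Omladi\v{c}, and H.~Radjavi, \emph{Linear spaces of nilpotent matrices}, Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem{pappacena}
C.~J.~Pappacena, \emph{An upper bound for the length of a finite-dimensional algebra}, J. Algebra \textbf{197} (1997), 535--545.

\bibitem{paz}
A.~Paz, \emph{An application of the Cayley--Hamilton theorem to matrix polynomials in several variables}, Linear Multilinear Algebra \textbf{15} (1984), 161--170.

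\bibitem{procesi}
C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{razmyslov}
Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem{shitov}
Y.~Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory \textbf{13} (2019), 1501--1507.

\bibitem{teranishi}
Y.~Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. \textbf{104} (1986), 149--161.

\bibitem{vgsa}
I.~Vorotnikov, N.~Glebskii, A.~Shipova, and I.~Afanasev, \emph{A linear upper bound in Paz's length conjecture}, arXiv:2612.41381.

\end{thebibliography}
\end{document}
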